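\documentclass[reqno,11pt]{article}
\usepackage[a4paper,margin=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\II}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\textup{Var}}
\newcommand{\Vol}{\textup{Vol}}
\newcommand{\D}{\mathcal{D}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\begin{document}
\title{Universal volume estimates for generalized Orlicz balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the saddle point formula for the volume of a generalized Orlicz ball holds with relative error at most $C/N$, where $N$ is the variance of the associated Gibbs energy and $C$ is universal. The convex functions, the dimension and the level are arbitrary. As $N\to\infty$ we find the optimal constants on both sides, and for every $N$ above a universal threshold we determine the exact lower bound. As an application, we characterize the sets of coordinates of a uniform random vector on the ball whose law is close to the Gibbs product measure.
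\end{abstract}

The volume of the unit ball of $\ell_p^n$ is a ratio of Gamma functions, and Stirling's formula describes it uniformly in $n$ and $p$, with relative error of order $p/n$. For an Orlicz ball $\{x\in\R^n;\ \sum_i\Psi(x_i)\le E\}$ there is no closed formula. Kabluchko and Prochno \cite{KP} found an asymptotic equivalent of the volume when $\Psi$ and $E/n$ are fixed. Independently, Barthe and Wolff \cite{BW} obtained it with relative error $O(n^{-1/2})$ for $E=mn+O(\sqrt n)$. For fixed $\Psi$ and $E/n$, further terms are accessible by the method of Bahadur and Rao \cite{BR}, and related expansions for Orlicz balls appear in \cite{JP,FP}. In all these results the error depends on $\Psi$ and on $E/n$ in an unspecified way. They do not apply when $\Psi$ changes with the dimension or with the coordinate, nor when $E/n$ tends to $0$ or to $\infty$.

In this paper we remove these restrictions. We prove an estimate with universal constants for the sets $\{\sum_i\Psi_i(x_i)\le E\}$, with no symmetry, smoothness or growth assumption on the convex functions $\Psi_i$. We identify the order of the error for each individual ball, and the best constants over the whole class (Section \ref{sec:opt}). Section \ref{sec:indep} is about marginals. The application to spectral gaps in \cite{BW}, based on \cite{KM}, is not pursued, since proofs of the Kannan--Lov\'asz--Simonovits conjecture have now appeared, see e.g.\ \cite{BKL}.

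Like \cite{KP,BW}, we start from an exponential change of measure, and like \cite{BW} we then use Fourier analysis. The new ingredient is a set of inequalities, forced by convexity, which make the third cumulant of the energy control all the higher ones as well as the decay of the characteristic function. Correcting a Chernoff bound by the Gaussian Mills ratio is a familiar idea, see Talagrand \cite{Tal} and Fan, Grama and Liu \cite{FGL}. The additive errors of Berry--Esseen type in those works would in general be as large as our main term.

\section{Notation and statement}

We call Young function a convex function $\Psi\colon\R\to[0,+\infty]$ such that $\Psi(0)=0$ and $0<\int e^{-\Psi}<\infty$. We assume that $\Psi$ is not constant on the interior of its domain, since such a function would only multiply the ball by an interval. This class contains the one of \cite{BW}. Given Young functions $\Psi_1,\dots,\Psi_n$, let
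\[
B_E=\Big\{x\in\R^n\colon \sum_{i=1}^n\Psi_i(x_i)\le E\Big\}.
\]
For $\lambda>0$, let $X_1,\dots,X_n$ be independent with laws $\mu_i(dt)=e^{-\lambda\Psi_i(t)}dt/Z_i$. Put $Z=\prod_iZ_i$ and $Y_i=\lambda\Psi_i(X_i)$. Writing $\kappa_j$ for the $j$-th cumulant, we set
\[
E_\lambda=\sum_i\E\Psi_i(X_i),\qquad N=\sum_i\Var(Y_i),\qquad T=\sum_i\kappa_3(Y_i),\qquad K=\sum_i\kappa_4(Y_i).
\]
We shall see that $T>0$. The number $n_*=N^2/T$ plays the role of an effective dimension.

The function $\lambda\mapsto E_\lambda$ is continuous and decreasing, and $\lambda E_\lambda\le n$ by Lemma \ref{lem:moments}. If some $\Psi_i$ has an unbounded domain, then $E_\lambda\to\infty$ as $\lambda\to0$, because $Z_i\to\infty$ while the sublevel sets of $\Psi_i$ are bounded. In this case, and in particular for finite Young functions, \emph{every} level $E>0$ equals $E_\lambda$ for a unique $\lambda$. When all the domains are bounded, one gets every positive level below the average of $\sum_i\Psi_i(x_i)$ on their product.

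The quantities to be compared are
\[
\rho=\frac{\Vol(B_{E_\lambda})}{Ze^{\lambda E_\lambda}}
\qquad\text{and}\qquad
G(N)=e^{N/2}\big(1-\Phi(\sqrt N)\big),
\]
where $\Phi$ is the standard normal distribution function. Recall that $G(N)$ is of order $(1+N)^{-1/2}$ and that
\begin{equation}\label{eq:mills}
1-\frac1N<\sqrt{2\pi N}\,G(N)<1-\frac1N+\frac3{N^2}.
\end{equation}
\emph{Throughout, $c$, $C$ and the constants implied by $O(\cdot)$ are universal.}

\begin{theorem}\label{th:main}
Let $n\ge1$, let $\Psi_1,\dots,\Psi_n$ be Young functions and let $\lambda>0$. Then $N/3\le n_*\le n$, and the following holds.
\begin{enumerate}
\item[(i)] $\displaystyle \Vol(B_{E_\lambda})=Ze^{\lambda E_\lambda}\,G(N)\Big(1+O\Big(\frac1{n_*}\Big)\Big)$.
\item[(ii)] If $N\ge3$, then
\[
\frac{\rho}{G(N)}=1+\frac{\gamma+O(1/N)}{n_*},\qquad\text{where}\quad
\gamma:=\frac12+\frac{K}{8T}-\frac{5T}{24N}\in\Big[\frac16,\ 1-\frac{5T}{24N}\Big].
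\]
\item[(iii)] For all $\alpha\in\R$ and $E=E_\lambda+\alpha\sqrt N/\lambda$,
\[
\Vol(B_E)=\frac{Ze^{\lambda E}}{\sqrt{2\pi N}}\Big(e^{-\alpha^2/2}+O\Big(\frac1N+\frac{|\alpha|}{\sqrt N}\Big)\Big).
\]
\end{enumerate}
\end{theorem}

When $\Psi_i=\Psi$ for all $i$, we have $N=n\lambda^2\Var(\Psi(X_1))$, and (iii) contains the main theorem of \cite{BW}. The expression of $\gamma$ is the one predicted by the classical saddle point expansion. What matters in (ii) is that the remainder is universal and that $\gamma$ is bounded below.

\begin{corollary}\label{cor:main}
There are universal constants $C$ and $N_0$ such that, in all cases,
\begin{equation}\label{eq:stirling}
\Big|\sqrt{2\pi N}\,\rho-1\Big|\le\frac CN,
\end{equation}
and, whenever $N\ge N_0$,
\begin{gather}
1+\frac1{7n_*}\le\frac{\rho}{G(N)}\le1+\frac2{n_*},\label{eq:exact}\\
1-\frac1N<\sqrt{2\pi N}\,\rho\le1+\frac1{5N}+\frac C{N^2}.\label{eq:sharp}
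\end{gather}
\end{corollary}
\begin{proof}
Take $\alpha=0$ in (iii) to get \eqref{eq:stirling}. Next, \eqref{eq:exact} follows from (ii). With $a=T/N$ we have $N\gamma/n_*\le a-5a^2/24\le6/5$. Together with \eqref{eq:mills}, this gives \eqref{eq:sharp}.
\end{proof}

These estimates cannot be improved, even for classical Orlicz balls. By this we mean balls defined by a single even and finite Young function which vanishes only at $0$.

\begin{theorem}\label{th:opt}
\begin{enumerate}
\item[(i)] For every $N\ge N_0$, the infimum of $\rho$ over all balls with this value of $N$ is exactly $G(N)$. The infimum over classical Orlicz balls is the same.
\item[(ii)] For every $N\ge3$, some classical Orlicz ball with this value of $N$ satisfies $\sqrt{2\pi N}\rho=1+\frac1{5N}+O(N^{-2})$.
\item[(iii)] For every small enough $N>0$, some ball with this value of $N$ satisfies $\rho<G(N)$.
\end{enumerate}
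\end{theorem}

Thus the coefficients $-1$ and $1/5$ in \eqref{eq:sharp} are optimal, and the threshold $N_0$ cannot be dropped from \eqref{eq:exact}. We have not computed $C$ or $N_0$. We do not know the infimum of $\rho$ for $N<N_0$, nor whether \eqref{eq:stirling} holds with $C=1$ in that range. There, the next bounds give the volume up to an explicit factor.

\begin{prop}\label{prop:rough}
In all cases, $\big(2\pi e(N+1)\big)^{-1/2}\le\rho\le(N+1)^{-1/2}$.
\end{prop}

Under a doubling condition, the error can be expressed in terms of the dimension.

\begin{corollary}\label{cor:doubling}
Assume that the $\Psi_i$ are finite and that $t\Psi_i'(t)\le q\Psi_i(t)$ almost everywhere, for all $i$. Then for every $E>0$, with $\lambda$ defined by $E_\lambda=E$,
\[
\Vol(B_E)=\frac{Ze^{\lambda E}}{\sqrt{2\pi N}}\Big(1+O\Big(\frac qn\Big)\Big).
\]
\end{corollary}
\begin{proof}
Let $y=\lambda\Psi_i$. The derivative of $t(1+y(t))e^{-y(t)}$ has integral zero, so
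\[
1+\E Y_i=\E\big(X_i\,y'(X_i)\,Y_i\big)\le q\,\E Y_i^2 .
\]
Lemma \ref{lem:moments}(a) below gives $\E Y_i^2\le4\Var(Y_i)$. Hence $N\ge n/(4q)$, and \eqref{eq:stirling} applies.
\end{proof}

For $\Psi_i(t)=|t|^q$ one finds $N=n/q$ and $\rho=N^Ne^{-N}/\Gamma(N+1)$, so the order $q/n$ is the right one.

\section{Probabilistic formulation}

Let $\D$ be the set of probability measures on $[0,\infty)$, other than $\delta_0$, of the form
\[
p_0\,\delta_0+e^{-y}\beta(y)\,dy,\qquad\text{with $\beta$ non-increasing on $(0,\infty)$.}
\]
The law of each $Y_i$ belongs to $\D$. Indeed, the length $v(y)$ of the interval $\{\lambda\Psi_i\le y\}$ is a concave, non-decreasing and right-continuous function of $y\ge0$. Hence $Y_i$ has law $Z_i^{-1}e^{-y}\big(v(0)\delta_0+v'(y)dy\big)$, with $v'$ non-increasing.

Set
\[
S=\sum_{i=1}^n(Y_i-\E Y_i),\qquad u(x)=\E\big(e^{S-x}\II_{S\le x}\big).
\]
Lebesgue measure on the product of the domains has density $Ze^{\lambda\sum_i\Psi_i(x_i)}$ with respect to $\bigotimes_i\mu_i$. As in \cite{KP,BW}, it follows that
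\begin{equation}\label{eq:volume}
\Vol\big(B_{E_\lambda+x/\lambda}\big)=Ze^{\lambda E_\lambda+x}\,u(x),\qquad x\in\R.
\end{equation}
In particular $\rho=u(0)$. Observe that $0\le u\le1$, that $e^xu(x)$ is non-decreasing, and that $u$ is the density of $S+\mathcal E$, where $\mathcal E$ is an independent standard exponential variable. Let $g$ be defined like $u$, with $S$ replaced by a centered Gaussian variable of variance $N$. It has the same three properties, and $g(0)=G(N)$.

In view of \eqref{eq:mills} and \eqref{eq:volume}, Theorem \ref{th:main} reduces to the following statement.

\begin{theorem}\label{th:prob}
Let $Y_1,\dots,Y_n$ be independent with laws in $\D$, and define $N,T,K,n_*,\gamma,u,g$ as above. Then
\begin{equation}\label{eq:ranges}
\frac N3\le n_*\le n,\qquad \frac16\le\gamma\le1-\frac{5T}{24N},
\end{equation}
and
\begin{align}
u(0)-g(0)&=O\big(n_*^{-1}(1+N)^{-1/2}\big),\label{eq:A}\\
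\sqrt{2\pi N}\,\big(u(0)-g(0)\big)&=\frac{\gamma+O(1/N)}{n_*}\qquad\text{if }N\ge3,\label{eq:B}\\
\sqrt{2\pi N}\,u(x)&=e^{-x^2/(2N)}+O\Big(\frac{1+|x|}{N}\Big)\qquad\text{for all }x\in\R.\label{eq:C}
\end{align}
\end{theorem}

\begin{remark}
Cram\'er's condition is not assumed, and it cannot hold uniformly in $\D$, because the mass at $0$ may be arbitrarily close to $1$.
\end{remark}

The rough bounds can be read directly on \eqref{eq:volume}. They rest on the log-concavity of the volume as a function of the level, which is also exploited in \cite{KM,Sadok}.

\begin{proof}[Proof of Proposition \ref{prop:rough}]
By the Brunn--Minkowski inequality and \eqref{eq:volume}, $u$ is a log-concave density. Its variance is $N+1$ and its support is $[x_0,\infty)$, where $x_0=-\lambda E_\lambda$. A log-concave density on $\R$ with variance $s^2$ is bounded by $1/s$, see \cite{BC}. This is the upper bound.

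The law of $S$ is $u(x_0)\delta_{x_0}+(u+u')\II_{x>x_0}\,dx$, and $u\log u-u$ is a primitive of $u'\log u$. Since $\E S=0$, Jensen's inequality yields
\[
\log u(0)\ge\E\log u(S)=u(x_0)+\int u\log u\ge-\frac12\log\big(2\pi e(N+1)\big).
\]
In the last step we used that Gaussian laws maximize entropy for a given variance.
\end{proof}

\section{Probabilistic preliminaries}

In the next two lemmas, $Y$ has its law in $\D$, with mean $m$, variance $\sigma^2$ and cumulants $\kappa_j$. We write $W=Y-m$. The bound $\sigma^2\le1$ is the one-dimensional case of the varentropy inequality of Nguyen and Wang, see \cite{FMW}. Positivity of the third cumulant for monotone laws on the integers was used by Brady \cite{Brady}. We need a quantitative form of this positivity.

\begin{lemma}\label{lem:moments}
The following inequalities hold:
\begin{enumerate}
\item[(a)] $m\le1$, $\sigma^2\le1$ and $m^2\le3\sigma^2$;
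\item[(b)] $\sigma^4\le\kappa_3\le3\sigma^2$;
\item[(c)] $\kappa_4\le4\kappa_3-2\sigma^4$;
\item[(d)] $3\kappa_4+8\kappa_3\ge5\kappa_3^2/\sigma^2$;
\item[(e)] $\E W^4\le5\kappa_3$, and $\E|W|^k\le10\,k!\,\kappa_3$ for all $k\ge4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f$ be a polynomial with $f(0)=0$ and $f\ge0$ on $[0,\infty)$. We claim that
\begin{equation}\label{eq:key}
0\le\E f(Y)\le\E f'(Y).
\end{equation}
The law of $Y$ is a positive mixture of $\delta_0$ and of the measures $e^{-y}\II_{(0,r)}(y)dy$, $0<r\le\infty$. So the claim follows from $f'(0)\ge0$ and from $\int_0^r(f'-f)e^{-y}dy=f(r)e^{-r}\ge0$.

Taking $f(y)=y^k$ gives $\E Y^k\le k\,\E Y^{k-1}$. In particular $m\le1$ and $\sigma^2\le2m-m^2\le1$. For $f(y)=y(y-2m)^2$ we have $\E f'(Y)=3\sigma^2-m^2$. This proves (a). The choice $f(y)=(y-m)^3+m^3$ gives $\kappa_3\le3\sigma^2$.

For a real parameter $s$, let $d=m-s/m$ and $P(y)=(y-m)^2+d(y-m)-s$. Then $P(0)=0$, and \eqref{eq:key} for $f=P^2$ reads
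\[
\E(W^2+dW-s)^2\le2\,\E\big((W^2+dW-s)(2W+d)\big)=4\kappa_3+2d(3\sigma^2-s).
\]
The last term vanishes for two values of $s$. For $s=3\sigma^2$, the left-hand side is at least $(\sigma^2-s)^2=4\sigma^4$, which completes the proof of (b). For $s=m^2$ we have $d=0$, and the left-hand side is at least $\Var(W^2)=\kappa_4+2\sigma^4$. This is (c).

Let $a=\kappa_3/\sigma^2$, so that $a\le3$ and $\sigma^2\le\min(1,a)$. The Cauchy--Schwarz inequality gives Pearson's bound $\kappa_3^2\le\sigma^2\Var(W^2)$, that is, $\kappa_4/\sigma^2\ge a^2-2\sigma^2$. Therefore
\[
\frac{3\kappa_4+8\kappa_3}{\sigma^2}-5a^2\ge8a-2a^2-6\min(1,a).
\]
The right-hand side equals $2a(1-a)$ for $a\le1$ and $2(a-1)(3-a)$ for $1\le a\le3$. Hence (d) holds.

Finally, $\E W^4=\kappa_4+3\sigma^4\le5\kappa_3$ by (b) and (c), and $m^4\le9\kappa_3$ by (a) and (b). So $\E Y^4\le8(\E W^4+m^4)\le112\kappa_3$, and by induction $\E Y^k\le5\,k!\,\kappa_3$ for $k\ge4$. We conclude with $\E|W|^k\le\E Y^k+m^k\le2\,\E Y^k$.
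\end{proof}

\begin{lemma}\label{lem:cf}
Let $\phi(t)=\E e^{itW}$. For all real $t$,
\begin{equation}\label{eq:cf}
|\phi(t)|\le\exp\Big(-\frac{\sigma^4t^2}{4(\sigma^2+3\kappa_3t^2)}\Big),\qquad
\big|\phi(t)-e^{-\sigma^2t^2/2}\big|\le\kappa_3\big(|t|^3+t^4\big).
\end{equation}
Moreover $\kappa_4,\kappa_5=O(\kappa_3)$, and there is a universal $r>0$ such that for $|t|\le r$,
\begin{equation}\label{eq:logcf}
\log\phi(t)=-\frac{\sigma^2t^2}2-\frac{i\kappa_3t^3}6+\frac{\kappa_4t^4}{24}+\frac{i\kappa_5t^5}{120}+O(\kappa_3t^6).
\end{equation}
\end{lemma}
\begin{proof}
Let $Y'$ be an independent copy of $Y$, and let $p(y)=e^{-y}\beta(y)$. On $(0,\infty)$, the variable $|Y-Y'|$ has the non-increasing density $s\mapsto2\,\E p(Y+s)$. By Khinchine's representation, it is distributed as $UA$, where $U$ is uniform on $[0,1]$ and $A\ge0$ is independent of $U$. Lemma \ref{lem:moments} gives
\[
\E A^2=3\,\E(Y-Y')^2=6\sigma^2,\qquad \E A^4=5\,\E(Y-Y')^4=10\kappa_4+60\sigma^4\le80\kappa_3.
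\]
The function $1-\frac{\sin x}x$ is at least $x^2/12$ for $|x|\le2$ and at least $1/2$ for $|x|\ge2$. So it is always at least $\frac{x^2}{2(6+x^2)}$. By the Cauchy--Schwarz inequality,
\begin{align*}
1-|\phi(t)|^2=\E\Big(1-\frac{\sin tA}{tA}\Big)&\ge\frac{t^2}2\,\E\frac{A^2}{6+t^2A^2}\\
&\ge\frac{t^2}{2}\cdot\frac{(\E A^2)^2}{6\E A^2+t^2\E A^4}\ge\frac{\sigma^4t^2}{2(\sigma^2+3\kappa_3t^2)}.
\end{align*}
This implies the first bound in \eqref{eq:cf}. By Taylor's formula, the left-hand side of the second one is at most $\kappa_3|t|^3/6+t^4\E W^4/24+\sigma^4t^4/8$, and we apply Lemma \ref{lem:moments} again.

For complex $|z|\le1/2$, Lemma \ref{lem:moments}(e) shows that $\E e^{zW}=1+\sigma^2z^2/2+O(\kappa_3|z|^3)$. Since $\kappa_3\le3\sigma^2\le3$, there is a universal $r\le1/4$ such that $|\E e^{zW}-1|\le\sigma^2/2\le 1/2$ for $|z|\le2r$. On this disc, $\log\E e^{zW}-\sigma^2z^2/2$ is holomorphic and is $O(\kappa_3+\sigma^4)=O(\kappa_3)$. Cauchy's estimates give the remaining assertions.
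\end{proof}

We return to the setting of Theorem \ref{th:prob}. Let $\sigma_i^2=\Var(Y_i)$ and $\tau_i=\kappa_3(Y_i)$. By Lemma \ref{lem:moments} and the Cauchy--Schwarz inequality,
\[
\frac{N^2}n\le\sum_i\sigma_i^4\le T\le3N,\qquad K\le4T,\qquad 3K+8T\ge5\sum_i\frac{\tau_i^2}{\sigma_i^2}\ge\frac{5T^2}N.
\]
Since $24T\gamma=12T+3K-5T^2/N$, this proves \eqref{eq:ranges}.

Let $\varphi$ be the characteristic function of $S$, and set
\[
\varphi_0(t)=e^{-Nt^2/2},\qquad \Delta(t)=\frac{\varphi(t)-\varphi_0(t)}{1-it},\qquad R=\sqrt{N/T}\ge\frac1{\sqrt3}.
\]

\begin{lemma}\label{lem:sum}
Both $|\varphi(t)|$ and $\varphi_0(t)$ are at most $e^{-Nt^2/16}$ for $|t|\le R$, and at most $e^{-n_*/16}$ for $|t|\ge R$. Moreover
\begin{equation}\label{eq:diff}
|\Delta(t)|\le4T|t|^3e^{-Nt^2/16}\qquad\text{for }|t|\le R.
\end{equation}
\end{lemma}
\begin{proof}
Let $\omega_i=\frac{\sigma_i^4t^2}{4(\sigma_i^2+3\tau_it^2)}$. The $i$-th factors of $\varphi(t)$ and of $\varphi_0(t)$ both have modulus at most $e^{-\omega_i}$. By the Cauchy--Schwarz inequality,
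\[
\sum_i\omega_i\ge\frac{N^2t^2}{4(N+3Tt^2)}\ge\frac1{16}\min(Nt^2,n_*),
\]
which gives the first assertion. Since $\sigma_i^4\le\tau_i$, we also have $\omega_i\le1/12$. Replacing the factors one at a time and using \eqref{eq:cf}, we obtain
\[
|\varphi(t)-\varphi_0(t)|\le e^{1/12}\,T|t|^3(1+|t|)\,e^{-\sum_i\omega_i}.
\]
It remains to note that $1+|t|\le\sqrt2\,|1-it|$.
\end{proof}

The function $\varphi(t)/(1-it)$ need not be integrable. The monotonicity of $e^xu(x)$ allows us to use a truncated inversion formula instead.

\begin{lemma}\label{lem:inversion}
If $n_*\ge1$, then for all $x\in\R$,
\[
u(x)-g(x)=\frac1{2\pi}\int_{-R}^R\Delta(t)e^{-itx}dt+O\big(e^{-n_*/20}\big).
\]
\end{lemma}
\begin{proof}
Let $\delta=\min(1,\sqrt N)\,e^{-n_*/16}$ and $u_\pm(x)=\int_0^1u(x\pm\delta s)\,ds$. By monotonicity, $e^{-\delta}u_-\le u\le e^\delta u_+$. As $u\le1$ and $\delta\le1$, this implies
\begin{equation}\label{eq:sandwich}
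u_--2\delta\le u\le u_++2\delta.
\end{equation}
The functions $u_\pm$ are continuous densities. Their characteristic functions are $\varphi(t)k_\pm(t)/(1-it)$, where $|k_\pm(t)-1|\le\delta|t|$ and $|k_\pm(t)|\le\min(1,2/(\delta|t|))$. They are integrable, so Fourier inversion and Lemma \ref{lem:sum} give
\begin{align*}
\Big|u_\pm(x)-\frac1{2\pi}\int_{-R}^R\frac{\varphi(t)e^{-itx}}{1-it}dt\Big|
&\le\delta\int_\R e^{-Nt^2/16}dt+e^{-n_*/16}\int_R^\infty\min\Big(1,\frac2{\delta t}\Big)\frac{dt}t\\
&\le e^{-n_*/16}\Big(C+\log_+\frac2{\delta R}\Big).
\end{align*}
Since $R\ge1/\sqrt3$ and $R\sqrt N=\sqrt{n_*}\ge1$, we have $\delta R\ge e^{-n_*/16}/\sqrt3$. The last bound is therefore $O(n_*e^{-n_*/16})=O(e^{-n_*/20})$. By \eqref{eq:sandwich}, the same estimate holds for $u$ in place of $u_\pm$. The argument applies equally to $g$ and $\varphi_0$, and we subtract.
\end{proof}

\section{Proof of Theorem \ref{th:prob}}

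The inequalities \eqref{eq:ranges} have been established. We first prove \eqref{eq:B}. Assume $N\ge3$, so that $n_*\ge N/3\ge1$. The goal is to compute $u(0)-g(0)$ up to an error $O(TN^{-7/2})$. The error term of Lemma \ref{lem:inversion} is admissible, since
\begin{equation}\label{eq:tail}
e^{-n_*/20}=O\big(n_*^{-5/2}\big)=O\big(TN^{-7/2}\big).
\end{equation}

Summing \eqref{eq:logcf} over the variables, we get $\varphi=\varphi_0\,e^{P+iQ}$ on $[-r,r]$, with real functions
\[
P(t)=\frac{Kt^4}{24}+O(Tt^6),\qquad Q(t)=-\frac{Tt^3}6+O(T|t|^5),
\]
and $K=O(T)$. As $T\le3N$, we may fix a universal $t_0\in(0,r]$ such that $|P(t)|\le Nt^2/4$ for $|t|\le t_0$. Note that $t_0\le1/4<R$. By \eqref{eq:diff}, the range $t_0\le|t|\le R$ contributes $O(Te^{-cN})$ to the integral of $\Delta$.

Since $u(0)-g(0)$ is real, only the real part of $\Delta$ matters. For $|t|\le t_0$,
\[
\operatorname{Re}\Delta(t)=e^{-Nt^2/2}\,\frac{(e^P\cos Q-1)-te^P\sin Q}{1+t^2}.
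\]
We insert the expansions
\begin{align*}
e^P\cos Q-1&=P-\frac{Q^2}2+O\big(e^{|P|}(P^2+|P|Q^2+Q^4)\big),\\
e^P\sin Q&=Q+O\big(e^{|P|}(|PQ|+|Q|^3)\big),
\end{align*}
together with $(1+t^2)^{-1}=1+O(t^2)$. As $P=O(Tt^4)$ and $Q=O(T|t|^3)$, all the error terms are bounded by multiples of
\[
e^{-Nt^2/4}\big(Tt^6+T^2t^8+T^3t^{10}+T^4t^{12}\big).
\]
Using $T\le3N$ once more, we arrive at
\[
\operatorname{Re}\Delta(t)=e^{-Nt^2/2}\Big[\Big(\frac T6+\frac K{24}\Big)t^4-\frac{T^2t^6}{72}\Big]+O\Big(Tt^6(1+Nt^2)^3e^{-Nt^2/4}\Big).
\]
The integral of the remainder is $O(TN^{-7/2})$. The integral of the main term can be extended from $[-t_0,t_0]$ to $\R$ at a cost $O(Te^{-cN})$. The fourth and sixth moments of the standard Gaussian law being $3$ and $15$, we conclude that
\[
u(0)-g(0)=\frac1{\sqrt{2\pi N}}\Big(\frac T{2N^2}+\frac K{8N^2}-\frac{5T^2}{24N^3}\Big)+O\big(TN^{-7/2}\big).
\]
This is \eqref{eq:B}.

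We turn to \eqref{eq:A}. For $N\ge3$ it follows from \eqref{eq:B}, as $0<\gamma\le1$. Let $N<3$. If $n_*<1$, it suffices to use $|u(0)-g(0)|\le1$. If $n_*\ge1$, then Lemma \ref{lem:inversion} and \eqref{eq:diff} give
\[
|u(0)-g(0)|\le CT\int_\R|t|^3e^{-Nt^2/16}dt+Ce^{-n_*/20}=O(1/n_*).
\]

It remains to prove \eqref{eq:C}. It is trivial for $N<3$, because $u\le1$. For $N\ge3$ we apply Lemma \ref{lem:inversion} at $x$ and at $0$. With $|e^{-itx}-1|\le|tx|$, \eqref{eq:diff}, \eqref{eq:tail} and \eqref{eq:A}, we get
\[
|u(x)-g(x)|\le|u(0)-g(0)|+C|x|TN^{-5/2}+CTN^{-7/2}=O\big((1+|x|)N^{-3/2}\big).
\]
Let $p_N$ be the centered Gaussian density of variance $N$. Then $g(x)=\E p_N(x-\mathcal E)$ and $|p_N'(y)|\le|y|N^{-3/2}$. Hence $|g(x)-p_N(x)|\le(|x|+2)N^{-3/2}$, and \eqref{eq:C} follows. \qed

\section{Optimality of the estimates}\label{sec:opt}

This section contains the proof of Theorem \ref{th:opt}. The first two assertions come from a single family of examples. Fix $s\ge0$. For small $h>0$, put $\varepsilon=sh^2+h^3$ and
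\[
\Psi(t)=\max\Big\{h|t|,\ h+\frac{|t|-1}\varepsilon\Big\}.
\]
We take $\Psi_i=\Psi$ for all $i$, and $\lambda=1$. The density of $Y_1$ is
\[
(1+O_s(h))\,e^{-y}\big(h^{-1}\II_{0<y\le h}+\varepsilon\II_{y>h}\big),
\]
where the first factor is the normalizing constant. As $h\to0$, we have $\E Y_1=h/2+O_s(h^2)$ and, up to errors $O_s(h^3)$,
\[
\Var(Y_1)=\Big(\frac1{12}+2s\Big)h^2,\qquad\kappa_3(Y_1)=6sh^2,\qquad\kappa_4(Y_1)=24sh^2.
\]
Let $N>0$ be given. By continuity, for large $n$ we can choose $h=h_n\to0$ such that $n\Var(Y_1)=N$.

If $s=0$, then $T/N\to0$, so $n_*\to\infty$, and Theorem \ref{th:main}(i) shows that $\rho\to G(N)$. Combined with \eqref{eq:exact}, this proves (i).

If $s=1/6$, then $T/N\to12/5$ and $K/T\to4$. Thus $\gamma\to1/2$ and $\gamma/n_*\to6/(5N)$. For $n$ large enough, Theorem \ref{th:main}(ii) and \eqref{eq:mills} yield (ii).

For (iii), let $n=2$ and let $\Psi_1=\Psi_2$ be equal to $|t|$ on $[-1,1]$ and to $+\infty$ elsewhere. As $\lambda\to0$,
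\[
\log Z=\log4-\lambda+\frac{\lambda^2}{12}+O(\lambda^4),\qquad E_\lambda=1-\frac\lambda6+O(\lambda^3),\qquad N=\frac{\lambda^2}6+O(\lambda^4).
\]
Since $\Vol(B_E)=2E^2$ for $0\le E\le1$, we obtain
\[
\rho=\frac12-\sqrt{\frac N6}+O(N),\qquad\text{whereas}\qquad G(N)=\frac12-\sqrt{\frac N{2\pi}}+O(N).
\]
The claim follows from $6<2\pi$. This example is the diagonal of the square, which is also the extremal case of Ball's cube slicing theorem \cite{Ball}. \qed

\section{Asymptotic independence of coordinates}\label{sec:indep}

Consider a uniform random vector on an Orlicz ball with a fixed Young function and a level of order $n$. It was shown in \cite{BW} that its first $k=o(\sqrt n)$ coordinates are asymptotically independent. Johnston and Prochno \cite{JP}, building on work of Diaconis and Freedman \cite{DF}, bounded the total variation distance by a multiple of $k/n$. Their potentials need not be convex, but their constant depends on the potential and on the level. For convex functions we obtain a universal bound, and a criterion which is valid for all generalized Orlicz balls.

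For $I\subset\{1,\dots,n\}$, let $N_I$, $S_I$ and $u_I$ be defined as $N$, $S$ and $u$, using only the indices in $I$.

\begin{theorem}\label{th:marginals}
Let $\xi$ be uniformly distributed on $B_{E_\lambda}$. For every $I\subset\{1,\dots,n\}$,
\[
d_{TV}\Big((\xi_i)_{i\in I},\ \bigotimes_{i\in I}\mu_i\Big)\le C\,\frac{1+N_I}N.
\]
Along any sequence of balls and of sets $I$ for which $N\to\infty$, this distance tends to $0$ if and only if $N_I/N\to0$.
\end{theorem}
\begin{proof}
For the inequality, we may assume that $N$ exceeds a large universal constant and that $N_I\le N/2$. Let $J$ be the complement of $I$. We apply \eqref{eq:volume} to the ball and to its sections with prescribed coordinates in $I$. This shows that the density of $(\xi_i)_{i\in I}$ with respect to $\bigotimes_{i\in I}\mu_i$, evaluated at $(X_i)_{i\in I}$, is $L=u_J(-S_I)/u(0)$. By \eqref{eq:C},
\begin{equation}\label{eq:L}
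L=\sqrt{\frac N{N_J}}\;e^{-S_I^2/(2N_J)}+O\Big(\frac{1+|S_I|}N\Big).
\end{equation}
Hence $|L-1|\le C(1+N_I+S_I^2)/N$. The distance equals $\E(1-L)_+$ and $\E S_I^2=N_I$, so the inequality follows.

Suppose now that $N\to\infty$ and that $N_I/N$ does not tend to $0$. Shrinking $I$ can only decrease the distance, and each $\Var(Y_i)$ is at most $1$. After passing to a subsequence, we may thus assume that $N_I/N\to\theta\in(0,1/2)$. By Lemma \ref{lem:moments}, $\sum_{i\in I}\E(Y_i-\E Y_i)^4\le15N_I$. Lyapunov's theorem then shows that $S_I/\sqrt{N_I}$ converges in law to a standard Gaussian variable $\zeta$. From \eqref{eq:L} we deduce
\[
\E(1-L)_+\longrightarrow\E\Big(1-\frac{e^{-\theta\zeta^2/(2(1-\theta))}}{\sqrt{1-\theta}}\Big)_+>0.\qedhere
\]
\end{proof}

When all the $\Psi_i$ are equal and $I$ has $k$ elements, the bound is $C(k/n+1/N)$. Under the doubling condition of Corollary \ref{cor:doubling}, it is at most $C(k+q)/n$, at every level.

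\begin{remark}
The exponential limit law found in \cite{BW} for the distance to the boundary also holds with a universal rate. By \eqref{eq:volume} and \eqref{eq:C}, uniformly in $s\ge0$,
\[
\Pr\Big(\lambda\Big(E_\lambda-\sum_i\Psi_i(\xi_i)\Big)\ge s\Big)=e^{-s}\,\frac{u(-s)}{u(0)}=e^{-s}+O\Big(\frac1N\Big).
\]
\end{remark}

\end{document}
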